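\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Gad{G_{\mathrm{ad}}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\LL{\mathfrak L}
\newcommand\mm{\mathfrak m}
\let\eps\varepsilon
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title[Subring subgroups in arbitrary characteristic]
{Subring subgroups of types $B_n$, $C_n$ and $F_4$\\ in arbitrary characteristic}
\author{Claude}
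\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq A$ be commutative rings and $\Phi=B_n$, $C_n$ or $F_4$. The subgroups of a
Chevalley group $G(\Phi,A)$ that contain $E(\Phi,K)$ were classified by A.\,Stepanov for $2$
invertible in $K$. For $2=0$ and $\Phi=B_n,C_n$, $n\ge3$, this was done by A.\,Bak,
Ya.\,N.\,Nuzhin and A.\,Stepanov.

We obtain the sandwich classification with no assumption on the rings whenever the rank is at
least $3$. In particular, it holds for $K=\Z$, and for $F_4$ in characteristic $2$, as Nuzhin and
Stepanov conjectured. In rank $2$ it holds for all $A$ if and only if $\F_2$ is not a residue field
of $K$. The classification extends to the subgroups normalized by $E(\Phi,K)$.
\end{abstract}

\maketitle

\section*{Introduction}

All rings below are commutative with $1$, and subrings contain $1$. Let $G$ be a
Chevalley--Demazure group scheme with an arbitrary weight lattice and a doubly laced root system
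$\Phi$, that is, $\Phi=B_n$, $C_n$ ($n\ge2$) or $F_4$. The root elements $x_\alpha(t)$, $t\in A$,
generate the elementary subgroup $E(A)$ of $G(A)$. Given a subring $K\subseteq A$, we want to
describe the groups $H$ with $E(K)\le H\le G(A)$. The expected answer is a \emph{sandwich
classification}: each $H$ should lie between an explicit group generated by root elements and the
normalizer of that group.

For arbitrary ring extensions this is known in two situations. If $2$ is invertible in $K$, it was
proved by A.\,Stepanov~\cite{St12}, and the sandwiches correspond to intermediate rings. If $2=0$,
it was proved for $\Sp_{2n}$, $n\ge3$, by A.\,Bak and A.\,Stepanov~\cite{BS}, and the sandwiches
correspond to form rings. Ya.\,N.\,Nuzhin and A.\,Stepanov~\cite{NS} extended the latter theorem to
all groups of types $B_n$ and $C_n$, $n\ge3$, over $\F_2$-algebras, and conjectured that it also
holds for $F_4$. Algebraic field extensions in bad characteristic had been treated by
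Nuzhin~\cite{Nu}. For simply laced root systems no such theorem holds for arbitrary extensions,
see~\cite{St10}. The results just listed do not apply to rings such as $K=\Z$ or $K=\Z/4\Z$.

\emph{The aim of this article is to remove all assumptions on the element $2$.}
A pair $\Lambda=(\Lambda_l,\Lambda_s)$ of additive subgroups of $A$ is called \emph{admissible} if
\begin{enumerate}
\item[(A1)] $1\in\Lambda_l\subseteq\Lambda_s$ and $\Lambda_l\Lambda_s\subseteq\Lambda_s$;
\item[(A2)] $t^2\Lambda_l\subseteq\Lambda_l$ for all $t\in\Lambda_s$;
\item[(A3)] $\Lambda_l$ is a ring if $\Phi=B_n$, $n\ge3$, or $\Phi=F_4$, and
$\Lambda_s$ is a ring if $\Phi=C_n$, $n\ge3$, or $\Phi=F_4$.
\end{enumerate}
This notion goes back to E.\,Abe and K.\,Suzuki~\cite{AS}; see also~\cite{NS}. For $C_n$, $n\ge3$,
these pairs are the form rings of~\cite{BS} whose form parameter contains $1$. Write
$\Lambda_\alpha$ for $\Lambda_l$ or $\Lambda_s$ according as the root $\alpha$ is long or short. Let
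$E(\Lambda)$ be the group generated by all $x_\alpha(t)$ with $t\in\Lambda_\alpha$, and let
$N_A(\Lambda)$ be its normalizer in $G(A)$. Our only hypothesis is the following one, which is
vacuous in rank at least $3$:
\begin{equation}\tag{$*$}\label{star}
\text{if $\Phi=B_2=C_2$, then $K$ has no residue field of two elements.}
\end{equation}

\begin{ithm}\label{main}
Let $\Phi=B_n$, $C_n$ or $F_4$, and let $K\subseteq A$ be rings satisfying~\eqref{star}.
For every group $H$ with $E(K)\le H\le G(A)$, exactly one admissible pair $\Lambda$ with
$K\subseteq\Lambda_l$ satisfies
$$
E(\Lambda)\le H\le N_A(\Lambda).
$$
\end{ithm}

The group $H$ need not contain $E(K)$ for a classification to exist. For a pair $I=(I_l,I_s)$ of
additive subgroups of $A$, define $I_\alpha$ and $E(I)$ as above, and put
$$
\hat I_\alpha=\{(\xi,\xi+t)\mid \xi\in K,\ t\in I_\alpha\}\subseteq K\times A .
$$
We call $I$ \emph{$K$-admissible} if $\hat I$ is an admissible pair in the ring $K\times A$.

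\begin{ithm}\label{normalized}
Under the hypotheses of Theorem~\ref{main}, let $H$ be any subgroup of $G(A)$ normalized by $E(K)$.
Then there is a unique $K$-admissible pair $I$ such that
$$
[H,E(K)]=E(I)^{E(K)}.
$$
\end{ithm}

For $K=A$ this is the classical description of the subgroups normalized by $E(A)$, due to Abe,
Suzuki and L.\,Vaserstein~\cite{AS,Abe,Va}. At the other extreme, it describes all subgroups of
$\Sp_{2n}(\C)$, $n\ge3$, normalized by $\Sp_{2n}(\Z)$. The last result shows that~\eqref{star}
cannot be weakened.

\begin{ithm}\label{sharp}
Suppose that $\Phi=C_2$ and that $\F_2$ is a residue field of $K$. Then the conclusion of
Theorem~\ref{main} fails for $A=K\times\F_2$.
\end{ithm}

The overall plan of the proof is that of~\cite{St12,BS}: an identity with constants moves elements
of $H$ into a parabolic subgroup, and two passages to normal closures finish the argument. Three
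things have to be changed.

First, the identity in~\cite{St12} involves a small semisimple element, which disappears modulo $2$,
while the identity in~\cite{BS} involves a small unipotent element, which exists only in
characteristic $2$. We use a single element of $E(\Z)$ that is small over $\C$ and stays noncentral
modulo every prime. A generic element argument, in the spirit of~\cite{St16}, then reduces
everything to $A=\C$.

Second, the normalizer is handled in~\cite{BS} by means of the normality of the elementary subgroup
and the nilpotency of unitary $K_1$. The lack of such information for $F_4$ is the obstacle named
in~\cite{NS}. We give a direct argument that uses neither.

Third, separating the Levi and unipotent parts of an element of $H$ needs new arguments when $2$ is
neither zero nor a unit.

Beyond textbook facts on Chevalley groups, the article is self-contained. We do not study the
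quotients $N_A(\Lambda)/E(\Lambda)$; for $\Sp_{2n}$ see~\cite[Theorem~2]{BS}.

\subsection*{Notation}
We use the conventions $x^y=y^{-1}xy$ and $[x,y]=xyx^{-1}y^{-1}$. For subgroups $X$ and $Y$, the
group $X^Y$ is generated by all $x^y$, and $[X,Y]$ by all $[x,y]$, where $x\in X$, $y\in Y$.
We put $X_\alpha(S)=\{x_\alpha(t)\mid t\in S\}$. Roots are written in Bourbaki's coordinates
$\eps_i$, the reflection in $\alpha$ is $s_\alpha$, and $W$ is the Weyl group. The split maximal
torus is $T$, and $\Gad$ is the adjoint group scheme of type $\Phi$.

\section{Chevalley groups}\label{chev}

The facts recalled here can be found in~\cite{Stb,Bo}. Let $\alpha\ne\pm\delta$ be roots. If
$\alpha+\delta\notin\Phi$, then $X_\alpha$ and $X_\delta$ commute. If $\alpha+\delta\in\Phi$, then
\begin{align}
[x_\alpha(\lambda),x_\delta(t)]&=x_{\alpha+\delta}(\pm\lambda t)
 &&\text{if $|\alpha|=|\delta|=|\alpha+\delta|$;}\label{c1}\\
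[x_\alpha(\lambda),x_\delta(t)]&=x_{\alpha+\delta}(\pm2\lambda t)
 &&\text{if $|\alpha|=|\delta|<|\alpha+\delta|$;}\label{c2}\\
[x_\alpha(\lambda),x_\delta(t)]&=x_{\alpha+\delta}(\pm\lambda t)\,x_{\alpha+2\delta}(\pm\lambda t^2)
 &&\text{if $|\alpha|>|\delta|$.}\label{c3}
\end{align}
We call a short root and a long root \emph{adjacent} if the angle between them is $\pi/4$.
The two roots on the right of~\eqref{c3} are adjacent. The group $W$ is transitive on the roots of
each length and on adjacent pairs.

Conjugation by $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ takes $x_\delta(t)$ to
$x_{s_\alpha\delta}(\pm t)$. The torus element $h_\alpha(r)$ satisfies
$h_\alpha(r)x_\delta(t)h_\alpha(r)^{-1}=x_\delta(r^{\langle\delta,\alpha^\vee\rangle}t)$, and
$h_\alpha(-1)=w_\alpha^2\in E(\Z)$.

Fix a long root $\gamma$ and put $\Phi_i=\{\alpha\in\Phi\mid\langle\alpha,\gamma^\vee\rangle=i\}$.
Then $|i|\le2$ for nonempty $\Phi_i$, and $\Phi_{\pm2}=\{\pm\gamma\}$. Let
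$P_\gamma=L_\gamma U_\gamma$ be the parabolic subgroup whose Levi subgroup $L_\gamma$, the
centralizer of the cocharacter $h_\gamma$, has roots $\Phi_0$, and whose unipotent radical
$U_\gamma$ has roots $\Phi_1\cup\{\gamma\}$. Every root subgroup lies in $U_\gamma$ for a
suitable $\gamma$.

For $\beta\in\Phi_1$, the root $\beta'=\gamma-\beta\in\Phi_1$ has the same length as $\beta$, and
$X_\beta$ commutes with $X_\delta$ for all $\delta\in\Phi_1\smallsetminus\{\beta'\}$. If $\beta$ is
short, then it is adjacent to $\gamma$, and $\beta'-\beta$ is a long root in $\Phi_0$. The group
$X_\gamma$ is central in $U_\gamma$ and normal in $P_\gamma$. The quotient $U_\gamma/X_\gamma$ is a
free module with basis $x_\beta(1)$, $\beta\in\Phi_1$, on which $P_\gamma$ acts linearly. The
commutator induces a bilinear form on this module with values in $X_\gamma$.

\begin{lem}\label{roots}
Let $\Psi\subseteq\Phi$ be an irreducible subsystem containing $\gamma$. For every
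$\alpha\in\Psi\cap\Phi_0$ there is $\beta\in\Psi\cap\Phi_1$ with $(\alpha,\beta)<0$.
\end{lem}

\begin{proof}
The span of $\Psi\smallsetminus\Phi_0$ is stable under all reflections in roots of $\Psi$, so it
contains $\Psi$. Hence $\alpha$ is not orthogonal to some $\beta\in\Psi\cap\Phi_{\pm1}$. One of
$\pm\beta$, $\pm s_\alpha\beta$ is the required root.
\end{proof}

\begin{lem}\label{bruhat}
Let $k$ be a field and $f\in G(k)$. Then $x_\gamma(1)^f=x_\delta(c)^p$ for some long root $\delta$,
some $c\in k^\times$ and some $p\in P_\gamma(k)$. If $\delta=\gamma$, in particular if $f$ commutes
with $x_\gamma(1)$, then $f\in P_\gamma(k)$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $f=p_1\dot wp$ with $p_1,p\in P_\gamma(k)$ and $w\in W$. Take
$\delta=w^{-1}\gamma$. The stabilizer of $\gamma$ in $W$ is the Weyl group of $\Phi_0$.
\end{proof}

Finally, $G(A)$ acts on the Lie algebra of $\Gad$ over $A$,
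$$
\g(A)=\h(A)\oplus\bigoplus_{\alpha\in\Phi}Ae_\alpha,\qquad \h(A)=\Hom(\Z\Phi,A).
$$
We write $\alpha(\chi)$ for the value of $\chi\in\h(A)$ at $\alpha$, and regard coroots as elements
of $\h(A)$. The element $x_\alpha(t)$ fixes $e_\alpha$ and acts on the other generators by
\begin{equation}\label{ad}
\begin{gathered}
\chi\mapsto\chi-\alpha(\chi)te_\alpha,\qquad
e_{-\alpha}\mapsto e_{-\alpha}+t\alpha^\vee-t^2e_\alpha,\\
e_\delta\mapsto e_\delta+n_1te_{\delta+\alpha}+n_2t^2e_{\delta+2\alpha}\qquad(\delta\ne\pm\alpha).
\end{gathered}
\end{equation}
Terms whose index is not a root are omitted. Otherwise $n_1,n_2=\pm1$, except that $n_1=\pm2$ if
$\alpha$ and $\delta$ are short and $\alpha+\delta$ is long.

\section{Groups defined by admissible pairs}\label{pairs}

Let $\Lambda$ be an admissible pair in $A$. Denote by $R$ the subring generated by $\Lambda_s$, and
by $R_0$ the subring generated by the squares of elements of $\Lambda_s$. Then $R$ is integral over
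$R_0$. By (A1) and (A2) we have $R_0\subseteq\Lambda_l$, and both $\Lambda_l$ and $\Lambda_s$ are
$R_0$-modules. Also $2tt'=(t+t')^2-t^2-t'^2\in R_0$ for $t,t'\in\Lambda_s$. Condition (A3) says that
$\Lambda_\alpha$ is a ring whenever $\alpha$ lies in a subsystem of type $A_2$. Let
$U_\gamma(\Lambda)$ be the group generated by $X_\alpha(\Lambda_\alpha)$,
$\alpha\in\Phi_1\cup\{\gamma\}$.

\begin{lem}\label{gen}
{\rm(1)} The normal closure of $X_\gamma(\Lambda_l)$ in $E(\Lambda)$ is $E(\Lambda)$.

{\rm(2)} Let $\Psi\subseteq\Phi$ be an irreducible subsystem containing $\gamma$. The group
generated by $X_\alpha(\Lambda_\alpha)$ for $\alpha\in(\Psi\cap\Phi_1)\cup\{\pm\gamma\}$ contains
$X_\alpha(\Lambda_\alpha)$ for all $\alpha\in\Psi$.
\end{lem}

\begin{proof}
(1) The normal closure contains $X_\alpha(\Lambda_l)$ for all long $\alpha$. Formula~\eqref{c3} with
$\lambda=1$ and $t\in\Lambda_s$ supplies the remaining generators.

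(2) The group contains $w_\gamma$. Hence it contains $X_\alpha(\Lambda_\alpha)$ for all
$\alpha\in\Psi\smallsetminus\Phi_0$, and $w_\beta$ for all $\beta\in\Psi\cap\Phi_1$. If
$\alpha\in\Psi\cap\Phi_0$ and $\beta$ is as in Lemma~\ref{roots}, then
$s_\beta\alpha\in\Psi\smallsetminus\Phi_0$, and we conjugate by $w_\beta$.
\end{proof}

Put $\h_\Lambda=\{\chi\in\h(A)\mid\alpha(\chi)\Lambda_\alpha\subseteq\Lambda_\alpha
\text{ for all }\alpha\in\Phi\}$ and
$\LL(\Lambda)=\h_\Lambda\oplus\bigoplus_\alpha\Lambda_\alpha e_\alpha$.

\begin{lem}\label{lie}
The additive group $\LL(\Lambda)$ is stable under $E(\Lambda)$. If $x_\alpha(t)\in E(\Lambda)$, then
$t\in\Lambda_\alpha$.
\end{lem}

\begin{proof}
Apply~\eqref{ad} with $t\in\Lambda_\alpha$ to the summands of $\LL(\Lambda)$. All root coordinates
of the results lie in the required groups by (A1)--(A3) and the remarks above. It remains to check
that $tt'\alpha^\vee\in\h_\Lambda$ for $t,t'\in\Lambda_\alpha$, that is,
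$\langle\delta,\alpha^\vee\rangle tt'\Lambda_\delta\subseteq\Lambda_\delta$ for all $\delta$.
If $\langle\delta,\alpha^\vee\rangle$ is even, use $2tt'\in R_0$. If it is odd, then either $\alpha$
is long and $\delta$ is short, and (A1) applies, or $\alpha$ and $\delta$ span a subsystem of type
$A_2$, and (A3) applies.

Since $\alpha$ belongs to a base of $\Phi$, there is an integer valued $\chi$ with
$\alpha(\chi)=1$. It lies in $\h_\Lambda$. If $x_\alpha(t)\in E(\Lambda)$, then
$\chi-te_\alpha\in\LL(\Lambda)$, so $t\in\Lambda_\alpha$.
\end{proof}

\section{Extraction of root elements}\label{extract}

In this section $K\subseteq A$ satisfy~\eqref{star}, and $D\le G(A)$ is normalized by $E(K)$. The
additive group $D_\alpha=\{t\in A\mid x_\alpha(t)\in D\}$ depends only on the length of $\alpha$.
The resulting pair $(D_l,D_s)$ is called the \emph{level} of $D$. The next lemma extends
\cite[Lemma~3.1]{BS}. The use of the elements $\theta^2-\theta$ in rank $2$ is a standard device,
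cf.~\cite{Va}.

\begin{lem}\label{uncouple}
Let a short root $\beta$ be adjacent to a long root $\gamma$. If $x_\beta(t)x_\gamma(c)\in D$, then
both factors lie in $D$.
\end{lem}

\begin{proof}
It is enough to find one of the factors in $D$. Suppose first that the rank is at least $3$. Using
$W$, we may take $(\beta,\gamma)=(\eps_1,\eps_1+\eps_2)$ for $B_n$ and $F_4$, and
$(\beta,\gamma)=(\eps_1+\eps_2,2\eps_1)$ for $C_n$. The commutator of our element with
$x_{\eps_3-\eps_2}(1)$ is $x_{\eps_1+\eps_3}(\pm c)$ in the first case and
$x_{\eps_1+\eps_3}(\pm t)$ in the second. So $c\in D_l$ or $t\in D_s$, respectively.

Let $\Phi=C_2$, $\beta=\eps_1+\eps_2$ and $\gamma=2\eps_1$. The pairs $(t,c)$ with
$x_\beta(t)x_\gamma(c)\in D$ form an additive group $S$. Conjugation by $h_\gamma(-1)$ shows that
$S$ is stable under changing the sign of either coordinate. Hence all adjacent pairs of roots give
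the same group $S$.

Let $(t,c)\in S$ and $\xi\in K$. The commutators of $x_\beta(t)x_\gamma(c)$ with
$x_{\eps_1-\eps_2}(\xi)$ and $x_{\eps_2-\eps_1}(\xi)$ are $x_\gamma(\pm2t\xi)$ and
$x_\beta(\pm c\xi)x_{2\eps_2}(\pm c\xi^2\pm2t\xi)$. Therefore
$$
(t,c)\in S\ \Longrightarrow\ (c\xi,c\xi^2)\in S\quad\text{for all }\xi\in K.
$$
Let $\theta,\xi\in K$. Applying this rule twice, with $\theta$ and then $\xi$, gives
$(c\theta^2\xi,c\theta^2\xi^2)\in S$. Applying it once, with $\theta\xi$, gives
$(c\theta\xi,c\theta^2\xi^2)\in S$. So $(c(\theta^2-\theta)\xi,0)\in S$. By~\eqref{star} the
elements $\theta^2-\theta$ generate the unit ideal of $K$, whence $(c,0)\in S$. Since also
$(c,c)\in S$, we get $(0,c)\in S$.
\end{proof}

\begin{lem}\label{radical}
Let $u\in U_\gamma(A)$ and suppose that $[u,x]\in D$ for all $x\in E(K)$. Then $u$ is a product of
elements $x_\alpha(t)\in D$ with $\alpha\in\Phi_1\cup\{\gamma\}$. In particular, a root element that
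satisfies this commutator condition lies in $D$.
\end{lem}

\begin{proof}
Since $[vu,x]=v[u,x]v^{-1}[v,x]$, the hypothesis survives multiplication of $u$ on the left by
$v\in D\cap U_\gamma(A)$. Write $u\equiv\prod_{\beta\in\Phi_1}x_\beta(u_\beta)$ modulo $X_\gamma(A)$.
If $\beta$ is long, then $[u,x_{\beta'}(1)]=x_\gamma(\pm u_\beta)$, so $u_\beta\in D_l$. We may
therefore assume that $u_\beta=0$ for all long $\beta$.

Let $\beta\in\Phi_1$ be short and $\eta=\beta'-\beta$. If $\delta\in\Phi_1$ is short and
$\delta+\eta$ is a root, then $\langle\delta,\eta^\vee\rangle=-1$. The projection of $\delta$ to the
plane spanned by $\gamma$ and $\eta$ is then $(\gamma-\eta)/2=\beta$, and comparing lengths gives
$\delta=\beta$. Thus $x_\eta(1)$ commutes with all factors of $u$ other than $x_\beta(u_\beta)$.
By~\eqref{c3},
$$
[u,x_\eta(1)]\in x_{\beta'}(\pm u_\beta)X_\gamma(A),
$$
and Lemma~\ref{uncouple} gives $u_\beta\in D_s$.

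We are reduced to $u=x_\gamma(c)$. For a short $\beta\in\Phi_1$ we have
$[u,x_{-\beta}(1)]=x_{\beta'}(\pm c)x_{\beta'-\beta}(\pm c)$, so $c\in D_l$ by
Lemma~\ref{uncouple}.
\end{proof}

\begin{lem}\label{level}
Let $E(K)\le H\le G(A)$ and let $\Lambda$ be the level of $H$. Then $\Lambda$ is admissible,
$K\subseteq\Lambda_l$, and $H\cap U_\gamma(A)=U_\gamma(\Lambda)$.
\end{lem}

\begin{proof}
Conditions (A1) and (A2) follow from~\eqref{c3} and Lemma~\ref{uncouple}, and (A3) follows
from~\eqref{c1}. The last assertion follows from Lemma~\ref{radical} with $D=H$.
\end{proof}

\section{Small involutions}\label{small}

\emph{In Sections \ref{small}--\ref{parabolic} the group $G$ is simply connected and $A=\C$.}
Let $i=\sqrt{-1}$. Define $\sigma\in T(\C)$ and a short root $\alpha$ as follows.
$$
\begin{array}{lll}
C_n,\ n\ge2: & \sigma=h_{2\eps_1}(-1), & \alpha=\eps_1-\eps_2;\\[2pt]
B_n,\ n\ge3: & \sigma=h_{\eps_1}(i)\cdots h_{\eps_n}(i),\quad & \alpha=\eps_n;\\[2pt]
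F_4: & \sigma=h_{\eps_1}(-1), & \alpha=(\eps_1+\eps_2+\eps_3+\eps_4)/2.
\end{array}
$$
All roots take the values $\pm1$ on $\sigma$, all long roots take the value $1$, and
$\alpha(\sigma)=-1$. In particular, $\sigma^2$ is central. We call the conjugates of $\sigma$ in
$G(\C)$ \emph{small involutions}.

The following identity with constants is known; see~\cite{GM,To,Go} and~\cite{St12}. We include a
short proof.

\begin{lem}\label{identity}
If $y$ is a small involution and $\gamma$ is a long root, then $X_\gamma(\C)^y$ commutes with
$X_\gamma(\C)$.
\end{lem}

\begin{proof}
Call the conjugates of nonzero multiples of $e_\gamma$ \emph{long vectors}. We must show that
$[v,v']=0$ if $v$ is a long vector and $v'=\Ad(\sigma)v$. Let $\g_-$ be the $(-1)$-eigenspace of
$\Ad\sigma$. The lines spanned by long vectors form a projective variety isomorphic to
$G/P_\gamma$. Its $T$-fixed points are the lines $\C e_\delta$ with $\delta$ long, and none of these
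lies in $\g_-$. By Borel's fixed point theorem, $\g_-$ contains no long vector.

By the Bruhat decomposition, $(v,v')$ is conjugate to a pair of multiples of $e_\gamma$ and
$e_\delta$, with $\delta$ long. Suppose that $[v,v']\ne0$, and note that $[v,v']\in\g_-$. If
$\gamma+\delta$ is a root, then it is long, so $[v,v']$ is a long vector, a contradiction.
Otherwise $\delta=-\gamma$. Then $v$ and $v'$ generate a copy of $\mathfrak{sl}_2$ whose nonzero
nilpotent elements are all long vectors. The plane spanned by $v-v'$ and $[v,v']$ lies in $\g_-$ and
meets the nilpotent cone of this $\mathfrak{sl}_2$ nontrivially. This is again a contradiction.
\end{proof}

\begin{lem}\label{h}
There is a small involution $h\in E(\Z)$ whose image in $\Gad(k)$ is nontrivial for every
field $k$.
\end{lem}

\begin{proof}
Put $\sigma_0=\sigma h_\alpha(i)^{-1}$. Then $\alpha(\sigma_0)=1$, so $\sigma_0$ centralizes
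$X_{\pm\alpha}(\C)$. The elements $h_\alpha(i)$, $w_\alpha$ and $h_\alpha(i)w_\alpha$ come from
matrices of trace zero in $\SL_2(\C)$. Hence they are conjugate in the group generated by
$X_{\pm\alpha}(\C)$. It follows that $\sigma=\sigma_0h_\alpha(i)$ is conjugate to both
$\sigma_0w_\alpha$ and $\sigma w_\alpha$.

In type $B_n$ we have $h_{\eps_j}(i)h_{\eps_{j+1}}(i)=h_{\eps_j+\eps_{j+1}}(-1)$. So $\sigma$ is a
product of elements $h_\delta(-1)$ in all cases except $B_n$ with $n$ odd, and in that case
$\sigma_0$ is such a product. Take $h=\sigma w_\alpha$ or $h=\sigma_0w_\alpha$ accordingly. Over any
field this element conjugates $X_\alpha$ to $X_{-\alpha}$.
\end{proof}

We fix such an element $h$ from now on.

\section{The normalizer of $E(\Lambda)$}\label{normalizer}

Let $K\subseteq\C$ satisfy~\eqref{star}, and let $\Lambda$ be an admissible pair in $\C$ with
$K\subseteq\Lambda_l$. Write $E=E(\Lambda)$ and $N=N_\C(\Lambda)$, and let $R_0\subseteq R$ be as in
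Section~\ref{pairs}. We first show that elements of $N$ can be reduced modulo ideals of $R$.

\begin{lem}\label{rational}
The image of $N$ in $\Gad(\C)$ is contained in $\Gad(R)$.
\end{lem}

\begin{proof}
Let $M\subseteq\g(\C)$ be the $\Z$-span of all $e_\alpha$ and $\alpha^\vee$. By~\eqref{ad}, the span
of the vectors $\Ad(a)e_\gamma$, $a\in E(\Z)$, contains the long root vectors, then the short ones,
and then the coroots. So it equals $M$.

Let $V$ be the natural module for $C_n$, the spin module for $B_n$, and the $26$-dimensional module
for $F_4$. Choose an admissible lattice $V_\Z\subseteq V$. The weights of $V$ generate the full
weight lattice, so $M=\g(\C)\cap\End V_\Z$, see~\cite[\S2]{Stb}. Hence $M$ is a direct summand of
$\End V_\Z$, and $RM=\g(\C)\cap\End(RV_\Z)$. Moreover, all weights of $V$ take the values $0,\pm1$
on $\gamma^\vee$, so $x_\gamma(1)=1+e_\gamma$ on $V$.

For $f\in N$ and $a\in E(\Z)$ we get
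$$
1+\Ad(fa)e_\gamma=fa\,x_\gamma(1)(fa)^{-1}\in E\le\GL(RV_\Z).
$$
Therefore $\Ad(f)M\subseteq RM$. The same holds for $f^{-1}$, so $\Ad f\in\GL(RM)$. It remains to
recall that $\Gad$ is a closed subgroup scheme of $\GL(M)$, see~\cite{Bo}.
\end{proof}

\begin{lem}\label{proper}
Let $D\ne E$ be a normal subgroup of $E$. There is a maximal ideal $\mm$ of $R$ such that every
small involution $y\in N$ with $[y,E]\le D$ has trivial image in $\Gad(R/\mm)$.
\end{lem}

\begin{proof}
The set $J=\{r\in R_0\mid r\Lambda_l\subseteq D_l\}$ is an ideal of $R_0$. It is proper by
Lemma~\ref{gen}(1). Since $R$ is integral over $R_0$, some maximal ideal $\mm$ of $R$ contains $J$.

By Lemma~\ref{lie}, $D_s\subseteq\Lambda_s$. If $t\in D_s$, then~\eqref{c3} and
Lemma~\ref{uncouple} give $t^2\Lambda_l\subseteq D_l$. Thus $t^2\in J$ and $t\in\mm$. The same
formula and lemma show that $D_l\subseteq D_s$. By Lemma~\ref{radical}, the group
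$D\cap U_\gamma(\C)$ is therefore trivial modulo $\mm$, for every long root $\gamma$.

Put $k=R/\mm$ and denote by a bar the homomorphism $N\to\Gad(k)$. Let $y$ be as in the statement,
fix a long root $\gamma$, and put $z=x_\gamma(1)^y$. As $y^2$ is central, $z\in Dx_\gamma(1)$. By
Lemma~\ref{identity}, $z$ commutes with $x_\gamma(1)$, so $z\in P_\gamma(\C)$. Hence
$[z,x_\beta(1)]\in D\cap U_\gamma(\C)$ for all $\beta\in\Phi_1$. Consequently, $\bar z$ lies in
$P_\gamma(k)$ and commutes with all these $x_\beta(1)$. In particular, it acts trivially on
$U_\gamma(k)/X_\gamma(k)$.

Write $\bar z=x_\gamma(1)^{\bar y}=x_\delta(c)^p$ as in Lemma~\ref{bruhat}. Then $x_\delta(c)$ also
lies in $P_\gamma(k)$ and acts trivially on $U_\gamma(k)/X_\gamma(k)$. Since $\delta$ is long,
Lemma~\ref{roots} and formulas \eqref{c1} and~\eqref{c3} exclude $\delta\in\Phi_0$.

Suppose that $\delta\in\Phi_1$. Then $\bar z\in U_\gamma(k)$, and the commutator with $\bar z$ is a
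linear form on $U_\gamma(k)/X_\gamma(k)$ that vanishes on a basis. So $\bar z$ is central in
$U_\gamma(k)$, and so is $x_\delta(c)$. This contradicts
$[x_\delta(c),x_{\gamma-\delta}(1)]=x_\gamma(\pm c)$. Thus $\delta=\gamma$ and
$\bar y\in P_\gamma(k)$.

This holds for every long $\gamma$. Since $P_\gamma\cap P_{-\gamma}=L_\gamma$ and the coroots of the
long roots span a lattice of full rank, $\bar y\in T(k)$. For any root $\alpha$ the same argument
applies to $y^{x_\alpha(1)}$. Hence $\bar y^{-1}\bar y^{x_\alpha(1)}\in T(k)\cap X_\alpha(k)=1$. So
all roots are trivial on $\bar y$, and $\bar y=1$.
\end{proof}

\begin{cor}\label{closure}
The elements $h^a$, $a\in E$, generate $E$.
\end{cor}

\begin{proof}
They generate a normal subgroup $D$ with $[h,E]\le D$. By Lemmas \ref{h} and~\ref{proper}, it is not
proper.
\end{proof}

The next lemma takes the place of the $K$-theoretic argument of~\cite[\S4]{BS}.

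\begin{lem}\label{mutual}
Let $g\in G(\C)$. If $E^g\le N$ and $E^{g^{-1}}\le N$, then $g\in N$.
\end{lem}

\begin{proof}
The groups $E$ and $E^g$ normalize each other. So $D=E\cap E^g$ is normal in $E$ and contains
$[E^g,E]$. Assume that $D\ne E$, and take $\mm$ from Lemma~\ref{proper}. All the small involutions
$h^{ag}$, $a\in E$, are trivial in $\Gad(R/\mm)$. By Corollary~\ref{closure}, so is the whole
group $E^g$.

Consider $b=x_\gamma(1)x_{-\gamma}(-1)$. The characteristic polynomial of $\Ad b$ equals that of
$\Ad(b^g)$, so modulo $\mm$ it is a power of $X-1$. On the other hand, for $\beta\in\Phi_1$ the
vectors $e_\beta$ and $e_{\beta-\gamma}$ span the standard module for the $\SL_2$ corresponding to
$\gamma$. Hence this polynomial is divisible in $\Z[X]$ by $X^2-X+1$. This is impossible, because
$X^2-X+1$ takes the value $1$ at $X=1$.

Thus $E\le E^g$. By symmetry $E\le E^{g^{-1}}$, and so $E^g=E$.
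\end{proof}

\section{Elements of a parabolic subgroup}\label{parabolic}

We keep the notation of Section~\ref{normalizer}, and assume in addition that $\Lambda$ is the level
of a group $H$ with $E(K)\le H\le G(\C)$.

Let $g\in H$ commute with $x_\gamma(1)$. By Lemma~\ref{bruhat}, $g=\ell u$ with
$\ell\in L_\gamma(\C)$ and $u\in U_\gamma(\C)$. We do not yet know that $\ell$ and $u$ lie in $H$.
The element $\ell$ fixes $e_\gamma$ and $\gamma^\vee$, and preserves the grading of $\g(\C)$ by
$\gamma^\vee$. Hence it also fixes $e_{-\gamma}$, and it commutes with $X_{\pm\gamma}(\C)$. By
Lemma~\ref{level},
\begin{equation}\label{norm}
U_\gamma(\Lambda)^g=U_\gamma(\Lambda).
\end{equation}
Since the commutator form on $U_\gamma/X_\gamma$ is bilinear, there are $c_\beta\in\C$ such that
\begin{equation}\label{shift}
x_\beta(t)^g=x_\beta(t)^\ell\,x_\gamma(c_\beta t)\qquad(\beta\in\Phi_1,\ t\in\C).
\end{equation}

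\begin{lem}\label{levi}
$E^\ell\le E$.
\end{lem}

\begin{proof}
By Lemma~\ref{gen}(2) it suffices to prove that $x_\beta(t)^\ell\in E$ for all $\beta\in\Phi_1$ and
$t\in\Lambda_\beta$. By \eqref{norm} and~\eqref{shift}, this holds whenever
$c_\beta t\in\Lambda_l$.

\smallskip\noindent\emph{Case 1: $\Phi=C_2$.}
Let $0\ne r\in R_0$. The element $h_\gamma(r)$ commutes with $\ell$, and the map
$x\mapsto h_\gamma(r)xh_\gamma(r)^{-1}$ takes $U_\gamma(\Lambda)$ into itself. Applying this map
to~\eqref{shift}, we get $x_\beta(rt)^\ell x_\gamma(r^2c_\beta t)\in U_\gamma(\Lambda)$. We also
have $x_\beta(rt)^\ell x_\gamma(rc_\beta t)=x_\beta(rt)^g\in U_\gamma(\Lambda)$. Hence
$(r^2-r)c_\beta t\in\Lambda_l$.

As $\Lambda_l$ is an $R_0$-module, it remains to see that the elements $r^2-r$ generate the unit
ideal of $R_0$. If they do not, then $R$ has a maximal ideal $\mm$ with $R_0/(R_0\cap\mm)=\F_2$. The
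square of every element of $K$ is then $0$ or $1$ modulo $\mm$. So $K/(K\cap\mm)=\F_2$, contrary
to~\eqref{star}.

\smallskip\noindent\emph{Case 2: $\Phi=B_n$, $n\ge3$, or $\Phi=F_4$.}
First let $\beta$ be long, and put $c=c_\beta t$. Then $2\beta-\gamma$ is not a root,
and~\eqref{ad} gives
$$
\Ad\bigl(x_\beta(t)^g\bigr)e_{-\gamma}
=\Ad(\ell^{-1})\bigl(e_{-\gamma}\pm te_{\beta-\gamma}+c\gamma^\vee-cte_\beta-c^2e_\gamma\bigr).
$$
The component of degree zero of this vector is $c\gamma^\vee$. By \eqref{norm} and Lemma~\ref{lie},
the vector lies in $\LL(\Lambda)$. So $c\gamma^\vee\in\h_\Lambda$, and evaluation at $\beta$ gives
$c\in\Lambda_l$. This settles the long roots of $\Phi_1$.

The long roots of $\Phi$ form an irreducible subsystem, of type $D_n$ or $D_4$. By
Lemma~\ref{gen}(2), it follows that $X_\eta(\Lambda_l)^\ell\le E$ for every long root $\eta$.

Now let $\beta$ be short and $\eta=\beta'-\beta$. The group $X_\gamma(\C)$ commutes with
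$x_\eta(1)^\ell$ and with $x_\beta(t)^\ell$. By \eqref{c3} and~\eqref{shift},
$$
x_{\beta'}(\pm t)^\ell\,x_\gamma(\pm t^2)=[x_\eta(1)^\ell,x_\beta(t)^\ell]
=[x_\eta(1)^\ell,x_\beta(t)^g]\in E.
$$
Thus $x_{\beta'}(t)^\ell\in E$, and $\beta'$ runs over all short roots of $\Phi_1$.

\smallskip\noindent\emph{Case 3: $\Phi=C_n$, $n\ge3$.}
Here $\Lambda_s=R$ and $G=\Sp_{2n}$. Let $b_{\pm1},\dots,b_{\pm n}$ be the standard basis of the
natural module, with $\langle b_j,b_{-j}\rangle=1$ for $j>0$. We may take $\gamma=2\eps_1$. Then
$gb_1=\pm b_1$. The central element $-1$ lies in $E(K)$, so we may assume that $gb_1=b_1$. Let $V'$
and $V'_R$ be the $\C$-span and the $R$-span of the $b_j$, $j\ne\pm1$. For vectors $w$ and $w'$ with
$\langle w,w'\rangle=0$, put
$$
\tau_w(z)=z+\langle w,z\rangle w,\qquad
\tau_{w,w'}(z)=z+\langle w,z\rangle w'+\langle w',z\rangle w.
$$
Then $\tau_{b_j}$ is a long root element with parameter $\pm1$. For $j\ne\pm m$, the map
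$\tau_{b_j,\xi b_m}$ is a short root element with parameter $\pm\xi$.

The map $v\mapsto\tau_{b_1,v}$ identifies $V'$ with $U_\gamma(\C)/X_\gamma(\C)$, and $V'_R$ with the
image of $U_\gamma(\Lambda)$. So~\eqref{norm} implies the following.
\begin{equation}\label{lattice}
\text{Every element of $H$ that fixes $b_1$ preserves $V'_R\subseteq V'=b_1^\perp/\C b_1$.}
\end{equation}
In particular, $\ell V'_R=V'_R$. Write $u\in\tau_{b_1,v}X_\gamma(\C)$ with $v\in V'$. We claim that
$v\in V'_R$.

Fix $j\ne\pm1$, and put $a=\langle v,b_j\rangle$ and $f=\ell b_j=\sum f_pb_p\in V'_R$. Then
$w=gb_j=f+ab_1$, and $\tau_w=g\tau_{b_j}g^{-1}\in H$. Given $p\ne\pm1$, choose $q\ne\pm1,\pm p$. As
in the decomposition of unipotents~\cite{SV}, consider the vector
$$
x=\langle f,b_{-p}\rangle b_{-q}-\langle f,b_{-q}\rangle b_{-p}\in V'_R,
$$
which is orthogonal to $f$. The element $d=\tau_{b_{-1},x}$ is a product of two short root elements
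of $E$, and $dw=w-ax$. Hence $\tau_{w-ax}=d\tau_wd^{-1}$ lies in $H$. It fixes $b_1$ and induces
$\tau_{f-ax}$ on $V'$.

By~\eqref{lattice}, the product of any two coordinates of $f-ax$ lies in $R$. The coordinates with
indices $p$ and $-q$ are $f_p$ and $f_{-q}\pm af_p$. Therefore $af_p^2\in R$, for every $p\ne\pm1$.
Since $\langle f,\ell b_{-j}\rangle=\pm1$, the $f_p$ generate the unit ideal of $R$, and so do their
squares. Thus $a\in R$, which proves the claim.

It follows that $u\in U_\gamma(\Lambda)X_\gamma(\C)$, so $u$ normalizes $U_\gamma(\Lambda)$.
By~\eqref{norm}, so does $\ell=gu^{-1}$.
\end{proof}

\begin{lem}\label{inP}
If $g\in H$ commutes with $x_\gamma(1)$, then $g\in N$.
\end{lem}

\begin{proof}
The Levi component of $g^{-1}$ is $\ell^{-1}$. So Lemma~\ref{levi}, applied to $g$ and to $g^{-1}$,
gives $E^\ell=E$. Therefore $E^u=E^g\le H$, and $[u^{-1},x]\in H$ for all $x\in E(K)$. By
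Lemma~\ref{radical}, $u\in U_\gamma(\Lambda)\le E$. Hence $g=\ell u\in N$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda$ be the level of $H$. It is admissible by Lemma~\ref{level}, and $E(\Lambda)\le H$. We
show that $H$ normalizes $E(\Lambda)$, and then prove uniqueness.

\smallskip\noindent\emph{Step 1: $A=\C$.}
The simply connected group maps onto $G(\C)$, and the preimage of $H$ has the same level as $H$. So
we may assume that $G$ is simply connected, and use the notation of
Sections~\ref{small}--\ref{parabolic}.

Let $y\in H$ be a small involution, $b\in E$ and $\lambda\in\Lambda_l$. By Lemma~\ref{identity}, the
element $x_\gamma(\lambda)^{b^{-1}yb}\in H$ commutes with $x_\gamma(1)$. By Lemma~\ref{inP} it lies
in $N$, and hence so does $x_\gamma(\lambda)^{b^{-1}y}$. Letting $b$ and $\lambda$ vary, we obtain
$E^y\le N$ from Lemma~\ref{gen}(1). Since $y^2$ is central, $E^{y^{-1}}=E^y$, and
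Lemma~\ref{mutual} gives $y\in N$.

In particular, $h^{ag}\in N$ for all $a\in E$ and $g\in H$. By Corollary~\ref{closure}, $E^g\le N$
for all $g\in H$. A second application of Lemma~\ref{mutual} gives $H\le N$.

\smallskip\noindent\emph{Step 2: arbitrary $A$.}
Let $g\in H$, $\alpha\in\Phi$ and $t\in\Lambda_\alpha$. We must show that
$x_\alpha(t)^g\in E(\Lambda)$.

If the rank is at least $3$, put $\tilde K=\Z$. In rank $2$, condition~\eqref{star} provides a
relation $\sum_{j=1}^m\xi_j(\theta_j^2-\theta_j)=1$ in $K$, and we put
$$
\tilde K=\Z[Y_1,\dots,Y_m,Z_1,\dots,Z_m]\Big/\Bigl(\sum_jY_j(Z_j^2-Z_j)-1\Bigr).
$$
The polynomial in parentheses has degree one in the $Y_j$, and its term free of the $Y_j$ is $-1$.
So it is irreducible. In both cases $\tilde K$ is a finitely generated domain of characteristic
zero that satisfies~\eqref{star} and admits a homomorphism to $K$.

Let $\tilde A=\tilde K\otimes_\Z\Z[G]\otimes_\Z\Z[X]$, and let $\tilde g\in G(\tilde A)$ be the
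generic element of $G$. The scheme $G$ is smooth over $\Z$ with geometrically connected fibres.
Hence $\tilde A$ is a finitely generated domain of characteristic zero, and we may regard it as a
subring of $\C$. There is a homomorphism $\pi\colon\tilde A\to A$ that extends $\tilde K\to K$ and
takes $\tilde g$ to $g$ and $X$ to $t$.

Consider $\tilde H=\{f\in G(\tilde A)\mid\pi(f)\in H\}$ as a subgroup of $G(\C)$. It contains
$E(\tilde K)$, $\tilde g$ and $x_\alpha(X)$. Each $x_\delta$ is a closed embedding of schemes, so
the level $\tilde\Lambda$ of $\tilde H$ consists of subsets of $\tilde A$, and
$\pi(\tilde\Lambda_\delta)\subseteq\Lambda_\delta$. By Step~1,
$x_\alpha(X)^{\tilde g}\in E(\tilde\Lambda)$. Applying $\pi$, we get $x_\alpha(t)^g\in E(\Lambda)$.

\smallskip\noindent\emph{Step 3: uniqueness.}
Suppose that $\Lambda'$ is admissible, $K\subseteq\Lambda'_l$ and
$E(\Lambda')\le H\le N_A(\Lambda')$. Clearly $\Lambda'_\alpha\subseteq\Lambda_\alpha$. If
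$t\in\Lambda_\alpha$, then $[x_\alpha(t),E(K)]\le E(\Lambda')$. Lemma~\ref{radical} gives
$x_\alpha(t)\in E(\Lambda')$, and Lemma~\ref{lie} gives $t\in\Lambda'_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normalized}]
We use a variant of the familiar passage to the double of a ring, cf.~\cite{Stn}. Embed $K$
diagonally in $K\times A$. Its elementary group in $G(K\times A)=G(K)\times G(A)$ is
$\Delta=\{(a,a)\mid a\in E(K)\}$. For any pair $I$ of additive subgroups of $A$ we have
$E(\hat I)=\Delta\cdot\bigl(1\times E(I)^{E(K)}\bigr)$, and therefore
\begin{equation}\label{double}
E(\hat I)\cap\bigl(1\times G(A)\bigr)=1\times E(I)^{E(K)}.
\end{equation}

Let $I$ be the level of $H$. The group $\hat H=\Delta\cdot(1\times H)$ has level $\hat I$, so $I$ is
$K$-admissible by Lemma~\ref{level}. By the proof of Theorem~\ref{main}, $E(\hat I)$ is normal in
$\hat H$. Hence $[1\times H,\Delta]$ is contained in the group~\eqref{double}, which means that
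$[H,E(K)]\le E(I)^{E(K)}$. The opposite inclusion follows from Lemma~\ref{radical} with
$D=[H,E(K)]$.

For any $K$-admissible pair $I'$, formula~\eqref{double} and Lemma~\ref{lie} show that
$E(I')^{E(K)}$ has level $I'$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Denote the given homomorphism $K\to\F_2$ by a bar, and embed $K$ in $A=K\times\F_2$ by
$\xi\mapsto(\xi,\bar\xi)$. For both weight lattices, $G(\F_2)=E(\F_2)$ is the symmetric group $S_6$.
By~\eqref{c3}, the long and the short elements $x_\alpha(1)$ have the same sign. They generate
$S_6$, so all of them are odd. The group
$$
H=\{(a,b)\in G(K)\times G(\F_2)\mid\sgn\bar a=\sgn b\}
$$
thus contains $E(K)$ and has level $(K,K)$. So $(K,K)$ is the only pair $\Lambda$ with
$K\subseteq\Lambda_l\subseteq\Lambda_s$ and $E(\Lambda)\le H$. But $H$ contains $1\times A_6$, which
does not normalize $E(K)=\{(a,\bar a)\}$, because $A_6$ is not central in $S_6$.
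\end{proof}

\end{document}
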